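\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\h}{\hbar}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\title{Spectral asymptotics at a resonant well\\
beyond the Birkhoff normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
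\maketitle

\noindent{\footnotesize\textbf{MS Classification:} 58J40, 58J50, 35P20,
37J40, 53D20, 81Q20.}

\begin{abstract}
Charles and V\~u Ng\d oc described the eigenvalue clusters of a
completely resonant well for energies $\OO(\h^{2/3})$ or
$\OO(\h^{1/2})$. We describe them up to an energy independent of $\h$.
Each cluster lies in a band whose ends are the extreme energies of the
closed orbits obeying a Bohr--Sommerfeld condition. The bands are
filled by the spectrum, and we obtain the edges and the density of
each cluster whose band does not overlap its neighbours. The
remainders are sharp, and the energy at which the gaps close is found
with its exact constant. We also extend the theorem of Charles and
V\~u Ng\d oc to arbitrary frequencies.
\end{abstract}

\section{Introduction}

When the frequencies of a harmonic oscillator are commensurable, all
its trajectories are closed. A perturbation destroys most of them, but
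some survive on each small energy surface \cite{W1,Bo}. In quantum
mechanics, a periodic flow forces the eigenvalues to gather in clusters
\cite{W2,CdV,HR}. The aim of this article is to show that, in a
resonant well, the surviving orbits locate the clusters and decide
whether they are separated.

Let $P$ be a self-adjoint semiclassical pseudo-differential operator of
order zero on $X=\RM^n$ or on a compact $n$-manifold, in the class used
in \cite{CV}; an example is $-\frac{\h^2}{2}\Delta+V$. Let $p_0$ and
$p_1$ be its principal and sub-principal symbols. As in \cite{CV}, we
assume that $p_0$ reaches its minimum $0$ at a single, non-degenerate
point $z_0$, and that $\{p_0\le E_\infty\}$ is compact for some
$E_\infty>0$. In suitable canonical coordinates, the quadratic part of
$p_0$ is
\[
H=\sum_{j=1}^n\nu_jI_j,\qquad I_j=|z_j|^2,\qquad
z_j=(x_j-i\xi_j)/\sqrt2 .
\]
The well is \emph{completely resonant} if, once $P$ is divided by a
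constant, the $\nu_j$ are coprime integers. The eigenvalues of
$\hat H$ and their multiplicities are then
\[
a_N=\h\bigl(N+\tfrac12\textstyle\sum_j\nu_j\bigr),\qquad
m_N=\#\{\alpha\in\NM^n;\ \ps{\nu}{\alpha}=N\}.
\]

In this case Charles and V\~u Ng\d oc \cite[theorem 5.3]{CV} proved
that the spectrum of $P$ below $c\h^{2/3}$ consists of clusters of
$m_N$ eigenvalues, and they computed the edges and the density of each
cluster. The bound becomes $c\h^{1/2}$ when there is no resonance of
order three. Their proof combines the quantum Birkhoff normal form,
used by Sj\"ostrand \cite{Sj} in the non-resonant case, with Toeplitz
operators on orbifolds \cite{Ch}. Later works treat perturbations of
size $\h^2$ of the oscillator \cite{GUW}, perturbations of size $\ll\h$
of a periodic flow in dimension two \cite{HHS}, and nearly resonant
wells \cite{BGV}. At energy $E$ the Birkhoff normal form leaves an
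error $\OO(E^\infty)$, so it cannot resolve the scale $\h$ when $E$ is
fixed.

\medskip

We now describe our result. A finite number of steps of the classical
normal form provide canonical coordinates in which
\begin{equation}\label{eq:bnf}
p_0=f_0(H)+k_r+\OO(|z|^{r+1}),\qquad
\Omega:=\max_{H=1}k_r-\min_{H=1}k_r>0 .
\end{equation}
Here $f_0(t)=t+\OO(t^2)$ is a polynomial, and $k_r$ is a form of degree
$r\ge3$ with $\{H,k_r\}=0$. The only exception occurs when the normal
form is a function of $H$ to all orders. We then take any $r\ge4$, with
$k_r=0$ and $\Omega=0$.

Put $p=p_0+\h p_1$. A \emph{short orbit} is a closed trajectory of $p$
near $z_0$, described during a period close to $2\pi$ (not necessarily
minimal). Its \emph{action} is $\frac1{2\pi}\oint\xi\,dx$. Let $E_N^-$
and $E_N^+$ be the least and the greatest energy of a short orbit of
action $a_N$. We call $[E_N^-,E_N^+]$ the $N$-th \emph{band}, and we
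denote its width by $w_N$.

More generally, follow the trajectory of any point $z$ until its
closest return near the time $2\pi$, close it by a segment, and let
$\A(z)$ be the action of this loop. Let $\mu_N$ be the normalised
Liouville measure of the sphere $S_N=\{\A=a_N\}$. We shall see that the
$N$-th band is exactly $p(S_N)$.

Finally, cut the increasing sequence of eigenvalues of $P$ into
consecutive groups of $m_0,m_1,\dots$ terms. The $N$-th group is
written $\lambda_{N,1}\le\dots\le\lambda_{N,m_N}$.

\begin{theo}\label{theo:main}
Assume that the well is completely resonant. Let $\eta\in(0,1)$ and
\[
\Delta_N=N^{-1}w_N^{1-\eta}a_N^{r\eta/2}+\h^2 .
\]
There exist $a_*>0$, $N_0$ and $C$ such that the following holds,
uniformly for all $\h$ and $N\ge N_0$ with $a_N\le a_*$.
\begin{enumerate}
\item For $1\le i\le m_N$,
\[
E_N^--C\h^2\le\lambda_{N,i}\le E_N^++C\h^2 .
\]
If $r\ge4$, this holds for $N<N_0$ as well.
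\item Every point of $[E_N^-,E_N^+]$ is within $C\Delta_N$ of $\Sp(P)$.
\item Suppose that $E_{N-1}^+\le E_N^-$ and $E_N^+\le E_{N+1}^-$. Then
\[
\lambda_{N,1}=E_N^-+\OO(\Delta_N),\qquad
\lambda_{N,m_N}=E_N^++\OO(\Delta_N),
\]
and, if $w_N>0$, for every $\varphi\in C_0^\infty(\RM)$,
\[
\frac1{m_N}\sum_{i=1}^{m_N}
\varphi\Bigl(\frac{\lambda_{N,i}-E_N^-}{w_N}\Bigr)
=\int_{S_N}\varphi\Bigl(\frac{p-E_N^-}{w_N}\Bigr)d\mu_N
+\OO\Bigl(\frac{\Delta_N}{w_N}\Bigr).
\]
\end{enumerate}
\end{theo}

The energy $a_*$ does not depend on $\h$. One always has
$\Delta_N=\OO(a_N^{r/2}/N+\h^2)$, which for $r=3,4$ is the remainder of
\cite{CV}; it cannot be improved (remark~\ref{rema:sharp}). The first
two points determine the gaps of the spectrum
(corollary~\ref{coro:gaps}). In particular, if $\Omega>0$, then in the
whole range of the theorem
\begin{equation}\label{eq:threshold}
\lambda_{N+1,1}-\lambda_{N,m_N}
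=\bigl(\h-\Omega\,a_N^{r/2}\bigr)_++\OO(\h\sqrt{a_N}).
\end{equation}
So the clusters merge at the energy $(\h/\Omega)^{2/r}$. If $\Omega=0$,
this energy may be governed by terms which are flat at $z_0$
(remark~\ref{rema:flat}).

The case of partially resonant frequencies was left open in
\cite[section 5]{CV}. In theorem~\ref{theo:mixed} we obtain the edges
and the density of the clusters for \emph{every} $\nu$, with the
remainders of \cite{CV}. The circle is then replaced by a torus, and
the estimates must be uniform up to the singular values of its momentum
map. For a fixed regular value, see \cite{Ch,DGS}.

Two limitations should be mentioned. For $r=3$ and the finitely many
$N<N_0$, we obtain point~1 only with $\h^{3/2}$ in place of $\h^2$.
Secondly, theorem~\ref{theo:mixed} relies on the Birkhoff normal form
and keeps its error $\OO(E^\infty)$.

\medskip

The method is to normalise one energy surface at a time, using as small
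parameter the spread of the actions of its short orbits. The idea of
closing trajectories to get a variational principle goes back to
Ginzburg \cite{Gi}. The classical part of the argument is close to the
work of Abbondandolo and Benedetti \cite{AB} on the local systolic
inequality. With Edtmair \cite{ABE}, they showed that a domain close to
a ball can be placed symplectically between the two balls given by its
extreme actions. Point~1 can be read as a quantum analogue of this
fact. We need quantitative estimates, and circle actions which are not
free, so we give direct proofs.

\paragraph{Structure of the article. ---}
Section~\ref{sec:classical} introduces the action function and the
normal form of an energy surface, which is quantised in
section~\ref{sec:semi}. Section~\ref{sec:joint} is independent of
these. It studies invariant operators on the eigenspaces of an
arbitrary harmonic oscillator, and contains theorem~\ref{theo:mixed}.
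Theorem~\ref{theo:main} is proved in section~\ref{sec:clusters}, which
ends with the gaps and some examples.

\section{The classical normal form}\label{sec:classical}

In this section the $\nu_j$ are coprime integers. We write $X_F$ for
the Hamiltonian vector field of $F$, $\phi_F^t$ for its flow,
$\{F,G\}=X_FG$ and $R_t=\phi^t_H$. The average of $f$ under $R_t$ is
$\bar f$, and $f$ is \emph{invariant} if $f=\bar f$. Functions and
forms are \emph{homogeneous} if they have degree two under dilations,
and maps are homogeneous if they commute with dilations. Let
$\omega=d\Theta$ with $\Theta=\frac12(\xi\,dx-x\,d\xi)$. Homogeneous
symplectic maps preserve $\Theta$, and $\Theta(X_F)=F$ if $F$ is
homogeneous.

We work on the shell $\{1/8\le H\le8\}$, which we shrink slightly when
necessary. For functions, maps and forms, $\OO(\rho)$ means that every
$C^k$ norm is at most $C_k\rho$. The notation $\OO_0(\rho)$ refers to
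the uniform norm only.

\subsection{The action function}

Let $q=H+\OO(\theta)$ with $\theta$ small, and
$\mathcal T=\{t;\ |t-2\pi|\le1/\max\nu_j\}$. On $\mathcal T$, the
function $|R_tz-z|^2=2\sum(1-\cos\nu_jt)I_j$ has a positive second
derivative. Hence $|\phi_q^t(z)-z|^2$ has a unique minimum on
$\mathcal T$, at a time $t(z)=2\pi+\OO(\theta)$. Let
$D(z)=\phi_q^{t(z)}(z)-z=\OO(\theta)$. Let $\gamma_z$ be the trajectory
from $z$ to $z+D(z)$, followed by the segment back to $z$, and set
\[
\A(z)=\A_q(z)=\frac1{2\pi}\int_{\gamma_z}\Theta .
\]
The short orbits are, by definition, those with a period in
$\mathcal T$. They form the set $\{D=0\}$. If $q$ is a function of $H$,
then $\A_q=H$. By the implicit function theorem,
\begin{equation}\label{eq:lip}
q-q'=\OO(\rho)\quad\Longrightarrow\quad\A_q-\A_{q'}=\OO(\rho).
\end{equation}

\begin{lemm}\label{lemm:action}
Let $\Sigma$ be a level set of $q$, and $0\le\rho\le C\theta$.
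\begin{enumerate}
\item The critical points of $\A|_\Sigma$ are the points of the short
orbits. If $\A|_\Sigma=1+\OO(\rho)$, then $D|_\Sigma=\OO(\rho)$.
\item If $q$ is invariant, its short orbits are the circles
$t\mapsto R_tz$ on which $dq\wedge dH=0$, and their action is $H(z)$.
\item Let $\kappa=\Id+\OO(\theta)$ be homogeneous and symplectic, and
suppose that $\kappa^{-1}(\Sigma)=\{H+v=1\}$ with $v=\OO(\rho)$. Then
$\A\circ\kappa=1-\bar v+\OO_0(\rho^2)$ on this hypersurface.
\end{enumerate}
\end{lemm}

\begin{proof}
1. When $z$ moves in $\Sigma$, the arc of trajectory sweeps no
symplectic area. Only the segment contributes to the variation of $\A$,
so that
\[
2\pi\,d\A(v)=\omega\bigl(D,v+\tfrac12dD(v)\bigr),\qquad v\in T_z\Sigma .
\]
Moreover $D$ is orthogonal to $X_q(z+D)$, since $t(z)$ is a minimum.
Regard these relations as a linear system for the vector $D$. Its
coefficients are $\OO(\theta)$-close to those of the map
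$D\mapsto(\omega(D,\cdot)|_{T_z\Sigma},\ps{D}{X_q(z)})$, which is
uniformly injective. So the system has a left inverse bounded in
$C^\infty$, and both claims follow.

2. The map $\phi_q^t$ is the time-one flow of $(t-2\pi)H+t(q-H)$, which
is $\OO(\theta)$ for $t=t(z)$. A $1$-periodic trajectory of a vector
field with small Lipschitz constant is stationary. So $D(z)=0$ implies
$dq\wedge dH=0$ at $z$. The converse is clear.

3. We may take $v$ homogeneous, since this changes $\bar v$ by
$\OO_0(\rho^2)$ on the hypersurface. Along the trajectory of $H+v$ from
$z$, during the time $2\pi$, the integral of $\Theta$ is $2\pi$. This
trajectory ends at $z+2\pi X_{\bar v}(z)+\OO(\rho^2)$, so the segment
back to $z$ contributes $-2\pi\bar v(z)+\OO(\rho^2)$. The image of the
loop by $\kappa$ has the same action. It differs from
$\gamma_{\kappa(z)}$ by a loop of length $\OO(\rho)$, whose action is
$\OO(\rho^2)$.
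\end{proof}

\subsection{Normalising an energy surface}

Ordinary averaging gives remainders which are powers of $\theta$. In
the next statement they are powers of $\rho$, which can be much
smaller.

\begin{prop}\label{prop:classical}
Let $\Sigma$ be a level set of $q$ with $\A|_\Sigma=1+\OO(\rho)$ and
$\rho\le C\theta$. Write $\Sigma=\{F=1\}$ with $F$ homogeneous. For
every $M$ there exist a homogeneous symplectic map
$\kappa=\Id+\OO(\theta)$ and a homogeneous invariant function
$g=\OO(\rho)$ such that
\[
F\circ\kappa=H+g+\OO(\rho^M).
\]
The extreme values of $\A$ on $\Sigma$ differ by $\OO(\rho^M)$ from
those of $(1+g)^{-1}$ on $\{H=1\}$.
\end{prop}

\begin{proof}
We have $F=H+\OO(\theta)$. On $\Sigma$, the flow of $F$ goes from $z$
to $z+D(z)$ in a time equal to the integral of $\Theta$ along the arc.
By lemma~\ref{lemm:action}, $D=\OO(\rho)$, and so this time is
$2\pi+\OO(\rho)$. By homogeneity $\phi_F^{2\pi}=\Id+\OO(\rho)$ on the
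shell. As in Bochner's linearisation theorem, put
\[
u=\frac1{2\pi}\int_0^{2\pi}R_{-t}\circ\phi_F^t\,dt=\Id+\OO(\theta).
\]
Then $du(X_F)=X_H\circ u+(\phi_F^{2\pi}-\Id)/2\pi$, so
$u_*X_F=X_H+\OO(\rho)$. Since $X_F$ preserves $\Theta$, the form
$\Theta_1=u_*\Theta$ satisfies $L_{X_H}\Theta_1=\OO(\rho)$. It
therefore differs from its average $\bar\Theta_1$ by $\OO(\rho)$.

We now use Moser's method. Let $\psi$ be the time-one map of the vector
field $Y_s$ defined by
$\iota_{Y_s}d(\Theta+s(\Theta_1-\Theta))=\Theta-\Theta_1$. It is
homogeneous, $\psi=\Id+\OO(\theta)$ and $\psi^*d\Theta_1=\omega$. The
same construction with $\bar\Theta_1$ gives a map $\psi+\OO(\rho)$
commuting with $R_t$. Hence $\psi^*X_H=X_H+\OO(\rho)$. So
$\kappa_1=u^{-1}\circ\psi$ is symplectic and
$X_{F\circ\kappa_1}=X_H+\OO(\rho)$. Applying $\Theta$, we get
$F\circ\kappa_1=H+\OO(\rho)$.

Suppose next that $F\circ\kappa_j=H+g_j+v_j$, with $g_j=\OO(\rho)$
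invariant and $v_j=\OO(\rho^j)$. Solve $\{H,a\}=v_j-\bar v_j$ with
$a=\OO(\rho^j)$ homogeneous. Then $\kappa_{j+1}=\kappa_j\circ\phi^1_a$
has the same property at the order $j+1$. This proves the first claim.

By lemma~\ref{lemm:action}, the extreme values of the action function
on a level set are the extreme actions of its short orbits. They are
thus the same for $\Sigma$ and for $\{F\circ\kappa=1\}$. By
\eqref{eq:lip} they change by $\OO(\rho^M)$ when we pass to
$\{H+g=1\}$. There, point~2 of the lemma identifies them with the
extreme values of $H/(H+g)$.
\end{proof}

\section{The semiclassical normal form}\label{sec:semi}

We now quantise proposition~\ref{prop:classical}. Since it concerns a
single energy $E$, we transform $P-E$ by a congruence, which preserves
the signs of the eigenvalues. We denote by $\lambda_j(A)$ the $j$-th
eigenvalue of an operator $A$, and we use the standard Weyl calculus
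\cite{DS,Z}. Remainders between operators are in the $L^2$ operator
norm.

\subsection{Localisation and scaling}

By \cite[lemmas 3.4 and 3.6]{CV}, two operators satisfying our
hypotheses, and microlocally unitarily equivalent near their minima,
have the same eigenvalues modulo $\OO(\h^\infty)$ below a fixed energy.
The coordinates of \eqref{eq:bnf} are obtained by a linear map and a
Hamiltonian isotopy, for which Egorov's theorem holds with a remainder
$\OO(\h^2)$. Such an error is allowed in theorem~\ref{theo:main}. So we
may assume that $X=\RM^n$ and that the Weyl symbol of $P$ is $p$ near
the origin. After a translation of size $\OO(\h)$, and after
subtracting the constant $\min p$, we have
\[
p=f_0(H)+k_r+\OO(|z|^{r+1}+\h|z|^2),
\]
and $p$ is smooth in $(z,\h)$. Finally we replace $p$ by
$H+\chi_0(z/r_0)(p-H)$, where $\chi_0\in C_0^\infty$ equals $1$ near
the origin and $r_0$ is small.

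Fix $N$ and set $\epsilon=\sqrt{a_N}$, $h=\h/a_N\le2$ and
$q(z)=\epsilon^{-2}p(\epsilon z)$. From now on $\Op$ is the Weyl
quantisation with parameter $h$. As in \cite{CV}, $P/a_N$ is unitarily
equivalent to $Q=\Op(q)$. The operator $\hat H=\Op(H)$ equals
$1+(N'-N)h$ on its $N'$-th eigenspace $\Hi_{N'}$. Let
\[
\theta=\epsilon\ \text{ if }r=3,\qquad
\theta=\epsilon^2\ \text{ if }r\ge4,\qquad
\sigma=\epsilon^{r-2}+\h\le C\theta .
\]
Taylor's formula gives, with constants independent of $r_0\ge\epsilon$,
\begin{equation}\label{eq:global}
|\partial^\alpha(q-H)|\le
C_\alpha\min(r_0,\theta\langle z\rangle^2)\,
\langle z\rangle^{2-|\alpha|}\quad\text{on }\RM^{2n}.
\end{equation}
The bound $a_*$ on $\epsilon^2$ is always chosen last, as small as
necessary.

On the shell, $q$ is a function of $H$ up to $\OO(\sigma)$. Hence
$\A=\A_q=H+\OO(\sigma)$, and $S=\{\A=1\}$ is a star-shaped sphere: it
is the rescaled $S_N$. By lemma~\ref{lemm:action} the extrema of $q|_S$
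are reached on short orbits. So $q(S)=[E^-,E^+]$ with
$E^\pm=E_N^\pm/a_N$, and
\[
\delta:=E^+-E^-=w_N/a_N\le C\sigma .
\]
Compare $q$ with the invariant function
$\epsilon^{-2}f_0(\epsilon^2H)+\epsilon^{r-2}k_r$, using \eqref{eq:lip}
and point~2 of the lemma. If $k^\pm$ are the extreme values of $k_r$ on
$\{H=1\}$, we find
\begin{equation}\label{eq:edges}
E_N^\pm=f_0(a_N)+k^\pm a_N^{r/2}+\OO(a_N^{(r+1)/2}+\h a_N).
\end{equation}

Let $E\in[E^-,E^+]$ and $\Sigma=\{q=E\}$. Along each ray,
$d\A/dq=1+\OO(\theta)$, so
\begin{equation}\label{eq:osc}
\max_\Sigma\A-1\asymp E-E^-,\qquad 1-\min_\Sigma\A\asymp E^+-E .
\end{equation}
Thus $\A|_\Sigma-1$ is both $\OO_0(\delta)$ and $\OO(\sigma)$. Fix
$\eta'\in(0,1/4)$ and put
\[
\rho=\delta^{1-\eta'}\sigma^{\eta'},\qquad\text{so that}\qquad
c\rho^2/\sigma\le\delta\le C\rho,\quad\rho\le C\sigma .
\]
The interpolation inequality
$\|u\|_{C^k}\le C\|u\|_{C^0}^{1-k/m}\|u\|_{C^m}^{k/m}$, with
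$m\ge k/\eta'$, shows that $\A|_\Sigma=1+\OO(\rho)$. So
proposition~\ref{prop:classical} applies, and provides $F$, $\kappa$
and $g$.

\subsection{Using the classical normal form}

Let $\chi$ be a function of $H$ with values in $[0,1]$, supported in
$\{1/2\le H\le2\}$ and equal to $1$ near $\{H=1\}$. Set
\[
G=H+\chi\,(F\circ\kappa-H)=H+\chi g+\OO(\rho^M).
\]
Let $\Gamma^m$ be the class of symbols with
$|\partial^\alpha a|\le C_\alpha\langle z\rangle^{m-|\alpha|}$.

\begin{prop}\label{prop:quantum}
There is a symbol $b$, bounded in $\Gamma^0$ and close to $1$, with
$b^2(q\circ\kappa-E)=G-1$ near $\{H=1\}$, and there is an invertible
operator $V$, preserving the domain of $\hat H$, such that
$\|V^{\pm1}\|\le2$ and
\[
V^*(Q-E)V=\Op(G)-1+\OO(\theta h^2),\qquad
V^*V=\Op(b^2)+\OO(\theta h^2).
\]
\end{prop}

\begin{proof}
The map $\kappa$ has a homogeneous generating function
$\ps{x}{\xi}+\OO(\theta)$. Multiply the second term by a cut-off and by
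$t\in[0,1]$. This gives an isotopy whose Hamiltonian is $\OO(\theta)$
and supported in the shell. Its end point agrees with $\kappa$ near the
support of $\chi$, and we still call it $\kappa$. Let $U$ be the
corresponding unitary propagator. The Moyal and Poisson brackets with
this Hamiltonian differ by $\OO(\theta h^2)$, so Duhamel's formula
gives $U^*QU=\Op(q\circ\kappa)+\OO(\theta h^2)$.

The functions $q\circ\kappa-E$ and $G-1$ vanish simply on the same
hypersurface, and both are $H-1+\OO(\theta)$ on the shell. So
$b=((G-1)/(q\circ\kappa-E))^{1/2}$ is smooth on $\RM^{2n}$. By
\eqref{eq:global}, $b-1$ is $\OO(r_0+\theta)$ in $\Gamma^0$ and
$\OO(\theta)$ in $\Gamma^2$. Let $B=\Op(b)$ and $V=UB$. Both $B-\Id$
and $[\hat H,B]$ have small norm, so $B$ is invertible on $L^2$ and on
the domain of $\hat H$.

In the Weyl product $b\,\#\,(q\circ\kappa-E)\,\#\,b$ the terms of order
$h$ cancel. Each term of the remainder has four derivatives and
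contains a factor $b-1$. We estimate this factor in $\Gamma^2$, the
middle factor in $\Gamma^2$, and the last one in $\Gamma^0$. The
remainder is thus $\OO(\theta h^2)$ in $\Gamma^0$. The product
$b\,\#\,b$ is treated in the same way.
\end{proof}

By the minimax principle, for every real $s$ and every $j$,
\begin{equation}\label{eq:congr}
\lambda_j\bigl(V^*(Q-E-s)V\bigr)=t\,\bigl(\lambda_j(Q)-E-s\bigr)
\quad\text{for some }t\in[\tfrac14,4].
\end{equation}

\section{The joint spectrum}\label{sec:joint}

In this section the frequencies $\nu_j>0$ are arbitrary. Let $W$ be an
integer $d\times n$ matrix of rank $d$, with columns $W_j$, whose real
row space contains $\nu$. The map $J=WI$ generates an action of $\T^d$
on $\CM^n$, and \emph{invariant} now refers to this action. Let
$e_\alpha$ be the Hermite basis, and $\mathbf 1=(1,\dots,1)$. For
$\beta\in W\NM^n$ set
\[
\Hi=\operatorname{span}\{e_\alpha;\ W\alpha=\beta\},\qquad
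b=h(\beta+\tfrac12W\mathbf 1),\qquad Y=J^{-1}(b).
\]
The set $Y$ is connected, but may be singular. Let $\mu_Y$ be the
probability measure on $Y$ which is uniform in the angles and on the
polytope $\{I\ge0;\ WI=b\}$. If $f$ is invariant, $\Op(f)$ preserves
$\Hi$, and we denote the restriction by $T_f$. In the completely
resonant case, with $W=\nu$, $Y$ is a level set of $H$ and $\mu_Y$ is
its normalised Liouville measure.

\begin{theo}\label{theo:torus}
Let $f$ be real and invariant, in a bounded subset of
$C_b^\infty(\RM^{2n})$. Uniformly for all $(h,\beta)$ such that
$H\le2$ on $Y$:
\begin{enumerate}
\item the Hausdorff distance between $\Sp(T_f)$ and the interval $f(Y)$
is $\OO(h)$;
\item for $\varphi\in C_0^\infty(\RM)$,
$(\dim\Hi)^{-1}\Tr\varphi(T_f)=\int\varphi(f)\,d\mu_Y+\OO(h)$.
\end{enumerate}
The last constant is at most polynomial, of a degree depending only on
$n$, in finitely many seminorms of $f$.
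\end{theo}

We first prove two lemmas. For $z\in(\CM^*)^n$, go through the indices
by decreasing $I_j$, and keep $j$ whenever $W_j$ is independent of the
columns already kept. This gives a basis $(W_i)_{i\in\mathcal B}$ of
$\RM^d$. Its dual basis $(v_i)$ satisfies
\begin{equation}\label{eq:greedy}
\ps{W_j}{v_i}\ne0\quad\Longrightarrow\quad I_j\le I_i .
\end{equation}
Only finitely many bases occur. For $t\in\RM^d$, let
$(t\cdot z)_j=e^{\ps{W_j}{t}/2}z_j$ and $\Psi(t)=|t\cdot z|^2$. Then
$\Psi'(t)=J(t\cdot z)$. The map $\Psi'$ is a diffeomorphism onto the
open convex cone $W(\RM_{>0}^n)$, since $\Psi(t)-\ps{c}{t}$ is strictly
convex and proper for $c$ in this cone. The first lemma is a variant of
the bound on scaled projections in \cite{St}.

\begin{lemm}\label{lemm:mult}
Let $f$ be invariant, with bounded second derivatives, and
$\Phi(t)=f(t\cdot z)$. Then $\pm\Phi''\le C\Psi''$, and $\Phi'=\Psi''y$
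with $|y|\le C$. Moreover, for every $z\in\CM^n$,
\begin{equation}\label{eq:penalty}
\dist(f(z),f(Y))\le C|J(z)-b| .
\end{equation}
The constants are of the form $C(W)\sup|f''|$.
\end{lemm}

\begin{proof}
It is enough to work at $t=0$. For $v\in\RM^d$ let
$A=\operatorname{diag}(\ps{W_j}{v}/2)$. Differentiating
$f(e^{isA}z)=f(z)$ twice gives $f'(A^2z)=f''(iAz,iAz)$. Hence
\[
\Phi''(v,v)=f''(Az,Az)+f''(iAz,iAz),\qquad\Psi''(v,v)=4|Az|^2,
\]
which is the first claim.

Take $v=v_i$, and let $z'$ be the projection of $z$ on $\ker A$. By
invariance, $f'(z')$ vanishes on the range of $A$. With
\eqref{eq:greedy} this gives $|\Phi'(v_i)|\le C|z-z'|^2\le CI_i$. Let
$\Lambda=\operatorname{diag}(I_i)_{i\in\mathcal B}$. In the basis
$(v_i)$ we have $\Psi''\ge\Lambda$, and $\Lambda^{-1}\Psi''$ is bounded
by \eqref{eq:greedy}. Its determinant is at least $1$, so its inverse
is bounded. Thus $y=(\Lambda^{-1}\Psi'')^{-1}\Lambda^{-1}\Phi'$ is
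bounded.

This means that $f$ is a Lipschitz function of $J$ along the orbit
$\RM^d\cdot z$, which meets $Y$. So \eqref{eq:penalty} holds on
$(\CM^*)^n$, and everywhere by continuity.
\end{proof}

Let $\mathcal P_c=\{x\ge0;\ Wx=c\}$. A \emph{uniform measure} on
$\mathcal P_c$ is either the normalised counting measure of
$\mathcal P_c\cap\ZM^n$, if this set is not empty, or the normalised
Lebesgue measure, if $\dim\mathcal P_c=\dim\ker W$. The first point
below is the proximity argument of \cite{CGST}.

\begin{lemm}\label{lemm:lattice}
Let $W$ be an integer matrix whose polytopes $\mathcal P_c$ are
bounded. There is $C$ with the following properties.
\begin{enumerate}
\item Let $\alpha\in\mathcal P_c\cap\ZM^n$ and $Wx=c$, with all
$x_j>-1$. There is a chain in $\mathcal P_c\cap\ZM^n$, with steps at
most $C$, from $\alpha$ to a point within $C$ of $x$.
\item If $\mu$, $\mu'$ are uniform measures on $\mathcal P_c$,
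$\mathcal P_{c'}$ and $u$ is $1$-Lipschitz, then
$|\int u\,d\mu-\int u\,d\mu'|\le C(1+|c-c'|)$.
\end{enumerate}
\end{lemm}

\begin{proof}
1. Intersect $\ker W$ with a closed orthant containing $x-\alpha$.
Write $x-\alpha=\sum t_iu_i$, where $t_i\ge0$ and the $u_i$ are the
primitive generators of the extreme rays of this cone. Add to $\alpha$,
one at a time, $\lfloor t_i\rfloor$ copies of each $u_i$. The $j$-th
coordinate remains an integer between $\alpha_j$ and $x_j$, hence is
non-negative.

2. We use induction on $\dim\ker W$; dimension zero is trivial. Let
$D=1+|c-c'|$. Call $j$ free if $x_j$ does not vanish identically on
$\ker W$. Let $L$ be the least of the numbers
$\max_{\mathcal P_c}x_j$ for $j$ free, reached at $j_0$. We claim that
the laws of $x_{j_0}$ under $\mu$ and $\mu'$ have a coupling $(t,t')$
for which the mean of $|t-t'|$ is $\OO(D)$.

By Hoffman's bound \cite{Ho}, the two polytopes are at Hausdorff
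distance $\OO(D)$. So the claim is clear if $L\le C_1D$. Suppose that
$L>C_1D$, with $C_1$ large. By averaging maximisers, we find
$x^0\in\mathcal P_c$ with $x^0_j\ge L/n$ for all free $j$. Translate
$\mu'$ into the affine space $\{Wx=c\}$, and spread each lattice point
over a fundamental cell of $\ker W\cap\ZM^n$. This moves points by
$\OO(D)$. Each measure is now uniform on a set lying between the images
of $\mathcal P_c$ under the dilations of centre $x^0$ and ratios
$1\pm CD/L$. So their total variation distance is $\OO(D/L)$, while
$x_{j_0}=\OO(L)$ on their supports. The claim follows.

Conditioned on the value of $x_{j_0}$, the measures $\mu$ and $\mu'$
are uniform for the matrix $W$ with one more row. By induction, the
conditional means of $u$ differ by $\OO(D+|t-t'|)$, and we integrate
over the coupling.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo:torus}]
We identify $\psi\in\Hi$, of norm one, with its Bargmann transform. Let
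$\pi_\psi$ be the probability measure proportional to
$|\psi|^2e^{-|z|^2/h}dz$. Comparing the Weyl and anti-Wick
quantisations gives $\ps{T_f\psi}{\psi}=\int f\,d\pi_\psi+\OO(h)$.
Duhamel's formula and $\{a,e^{ia}\}=0$ give, for real $a$,
\begin{equation}\label{eq:exp}
e^{i\Op(a)}=\Op(e^{ia})+\OO(h^2),
\end{equation}
with a constant polynomial in the seminorms of $a$. Symbols vanishing
on $\{H\le3\}$ act on $\Hi$ as $\OO(h^\infty)$.

\paragraph{1. ---} \emph{The spectrum is within $\OO(h)$ of $f(Y)$.}
Let $b'=h(\beta+W\mathbf 1)$. On each orbit of $\RM^d$ in $(\CM^*)^n$,
choose the point $z$ with $J(z)=b'$. We have
$|\psi(t\cdot z)|^2=e^{\ps{\beta}{t}}|\psi(z)|^2$, and the Jacobian of
$z\mapsto t\cdot z$ is $e^{\ps{W\mathbf 1}{t}}$. So the conditional law
of $t$ on the orbit is proportional to $e^{-U}dt$, where
\[
U(t)=h^{-1}\bigl(\Psi(t)-\Psi(0)-\ps{b'}{t}\bigr)\ge0 .
\]
Integration by parts and convexity give $\mathbb E\,U'=0$ and
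$\mathbb E\,U\le\mathbb E\ps{t}{U'}=d$. In particular $\mathbb EJ=b'$.
Take $y$ from lemma~\ref{lemm:mult} at $t=0$, and let
$f_1=f-\ps{y}{J-b'}$. Then $f_1(t\cdot z)$ is stationary at $t=0$. The
lemma, applied to $f_1$, gives $|f_1(t\cdot z)-f(z)|\le ChU(t)$. Hence
$\mathbb Ef=\mathbb Ef_1=f(z)+\OO(h)$. By \eqref{eq:penalty} this is
within $\OO(h)$ of the interval $f(Y)$. So is
$\int f\,d\pi_\psi$, which proves the assertion.

Let $\tilde f(I)$ be the average of $f$ over all $n$ angles. The case
$W=\Id$ of this step and of \eqref{eq:penalty} shows that
\begin{equation}\label{eq:diag}
\tilde f\text{ is Lipschitz},\qquad
\ps{T_fe_\alpha}{e_\alpha}=\tilde f(h\alpha)+\OO(h).
\end{equation}

\paragraph{2. ---} \emph{The ends of $f(Y)$ are reached.}
Let $z_*$ minimise $f$ on $Y$. By \eqref{eq:penalty},
$f+C|J-b|\ge f(z_*)$ everywhere. So $|df|\le C|dJ|$ on each tangent
vector at $z_*$, and $df(z_*)=\ps{y}{dJ(z_*)}$ with $|y|\le C$.
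Therefore
\[
f-\ps{y}{J-b}\le f(z_*)+C\dist(\cdot,\T^dz_*)^2 .
\]
By lemma~\ref{lemm:lattice} there are $\alpha^0\in\NM^n$ with
$W\alpha^0=\beta$, and $z=z_*+\OO(\sqrt h)$ with
$I(z)=h(\alpha^0+\frac12\mathbf 1)$. Since $\int J\,d\pi_\psi=b'$, it
suffices to find $\psi\in\Hi$ with
$\int\dist(\cdot,\T^dz)^2d\pi_\psi=\OO(h)$.

Let $\phi_w$ be the normalised coherent state at $w$, so that
$|\ps{\phi_z}{\phi_w}|=e^{-|z-w|^2/2h}$. Let $\psi_0$ be the projection
of $\phi_z$ on $\Hi$. Writing the projector as an integral over
$\tau\in\T^d$, we get
\[
\dist(w,\T^dz)\,|\ps{\psi_0}{\phi_w}|
\le C\sqrt h\int e^{-|w-\tau z|^2/4h}d\tau .
\]
Square and integrate in $w$. Keeping only the coordinates in
$\mathcal B$, we obtain
\[
h^{-n}\!\int\dist(w,\T^dz)^2|\ps{\psi_0}{\phi_w}|^2dw
\le Ch\!\int e^{-|\tau z-z|^2/8h}d\tau
\le Ch\prod_{i\in\mathcal B}(1+\alpha_i^0)^{-1/2}.
\]
On the other hand, $\|\psi_0\|^2$ is the probability that
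$W\alpha=\beta$, when the $\alpha_j$ are independent Poisson variables
with means $\alpha_j^0+\frac12$. For each $j\notin\mathcal B$, choose
$\alpha_j-\alpha_j^0$ to be a multiple of $\det(W_i)_{i\in\mathcal B}$
of size at most $c(\alpha_j^0)^{1/2}$, and solve $W\alpha=\beta$ for
the other coordinates. These are integers, and \eqref{eq:greedy} gives
$|\alpha_i-\alpha_i^0|\le(\alpha_i^0)^{1/2}$ if $c$ is small. By
Stirling's formula each such $\alpha$ has probability at least
$c\prod_{j=1}^n(1+\alpha_j^0)^{-1/2}$. Summing,
\[
\|\psi_0\|^2\ge c\prod_{i\in\mathcal B}(1+\alpha_i^0)^{-1/2}.
\]
So $\psi=\psi_0/\|\psi_0\|$ is suitable. For the maximum, replace $f$
by $-f$.

\paragraph{3. ---} \emph{The gaps are $\OO(h)$.}
We may assume $h$ small. Let $\lambda<\lambda'$ be consecutive
eigenvalues of $T_f$, and $\Pi$ the spectral projector on
$(-\infty,\lambda]$. Take real generators of the algebra of invariant
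polynomials, including the $I_j$, and cut them off invariantly outside
$\{H\le4\}$. Call them $a_1,\dots,a_l$, and set
$D=\max_i\|[\Pi,T_{a_i}]\|$.

By Schwarz's theorem \cite{Sc}, every smooth invariant function is a
smooth function of the generators. So
$\{f,a_i\}=F_i(a_1,\dots,a_l)$ on $\{H\le4\}$. By the open mapping
theorem, $F_i$ can be taken bounded in $C^k$, for any given $k$, with a
fixed compact support. By \eqref{eq:exp},
\[
T_{\{f,a_i\}}=(2\pi)^{-l}\int\hat F_i(\zeta)\,
e^{i\sum\zeta_jT_{a_j}}d\zeta+\OO(h^2).
\]
Since $\|[\Pi,e^{iA}]\|\le\|[\Pi,A]\|$ for self-adjoint $A$, and
$[T_f,T_{a_i}]=-ihT_{\{f,a_i\}}+\OO(h^3)$, we get
$\|[\Pi,[T_f,T_{a_i}]]\|\le Ch(D+h^2)$. Now $Z=(1-\Pi)T_{a_i}\Pi$
satisfies
\[
Z=\int_0^\infty e^{-sT_f}(1-\Pi)[T_f,T_{a_i}]\Pi\,e^{sT_f}ds,
\qquad\|Z\|=\|[\Pi,T_{a_i}]\| .
\]
It follows that $(\lambda'-\lambda)D\le Ch(D+h^2)$. So either
$\lambda'-\lambda\le2Ch$, and we are done, or $D\le h^2$.

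In the second case $[\Pi,\Op(I_j)/h]=\OO(h)$. Averaging over $\T^n$, we
see that $\Pi$ is within $\OO(h)$ of its diagonal part in the basis
$e_\alpha$. The diagonal entries $\pi_\alpha$ thus satisfy
$\pi_\alpha(1-\pi_\alpha)=\|(\Pi-\pi_\alpha)e_\alpha\|^2=\OO(h^2)$. As
$\Pi\ne0,\Id$, some are close to $1$ and some to $0$. By
lemma~\ref{lemm:lattice} there are $\alpha,\alpha'$ at bounded distance
with $\pi_\alpha=1+\OO(h^2)$ and $\pi_{\alpha'}=\OO(h^2)$. Then
\[
\ps{T_fe_\alpha}{e_\alpha}\le\lambda+Ch^2,\qquad
\ps{T_fe_{\alpha'}}{e_{\alpha'}}\ge\lambda'-Ch^2,
\]
and \eqref{eq:diag} gives $\lambda'-\lambda=\OO(h)$. This completes the
proof of the first point.

\paragraph{4. ---} \emph{The trace.}
By \eqref{eq:exp}, $\varphi(T_f)=T_{\varphi\circ f}+\OO(h^2)$. Apply
\eqref{eq:diag} to $\varphi\circ f$. Then use lemma~\ref{lemm:lattice}
to compare the counting measure of $\mathcal P_\beta$ with the Lebesgue
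measure of $\mathcal P_{b/h}$.
\end{proof}

\subsection*{Wells with arbitrary frequencies}

Take for the rows of $W$ a basis of the lattice orthogonal to the
resonance module $\{\alpha\in\ZM^n;\ \ps{\nu}{\alpha}=0\}$. The flow of
$H$ is then dense in $\T^d$, and the spaces $\Hi$ are the eigenspaces
of $\hat H$. We return to the parameter $\h$, and we write $\Hi_E$ and
$Y_E$ for the objects attached to an eigenvalue $E$ of $\hat H$.

Assume, without loss of generality, that $p_1(z_0)=0$. The quantum
Birkhoff normal form \cite[theorem 3.11]{CV} provides a compactly
microlocalised operator $K$, commuting with $\hat H$, with the
following property. For small $E$, the eigenvalues of $P$ below $3E/2$
agree, modulo $\OO(E^\infty+\h^\infty)$, with those of $\hat H+K$ on
the range of $1_{\hat H\le2E}$. The Taylor series of the symbol of $K$
has weight at least $\ell$, for some $\ell\ge3$, where $\h$ has weight
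two. Let $k_0$ be the principal symbol of $K$.

\begin{theo}\label{theo:mixed}
Let $\nu$ be arbitrary. Let $E$ be a small eigenvalue of $\hat H$, and
let $s_1,\dots,s_m$ be the eigenvalues of $K$ on $\Hi_E$. Uniformly in
$(E,\h)$, the Hausdorff distance between $\{s_i\}$ and $k_0(Y_E)$ is
$E^{\ell/2}\OO(\h/E)$, and for $\varphi\in C^\infty(\RM)$
\[
\frac1m\sum_{i=1}^m\varphi(s_i/E^{\ell/2})
=\int\varphi(k_0/E^{\ell/2})\,d\mu_{Y_E}+\OO(\h/E).
\]
Moreover there is $C_0$ such that, if $E$ is at distance at least
$2C_0E^{\ell/2}$ from the rest of $\Sp(\hat H)$, then $P-E$ has exactly
$m$ eigenvalues of modulus at most $C_0E^{\ell/2}$, and they satisfy
the same estimates.
\end{theo}

\begin{proof}
Rescale by $\sqrt E$, with $h=\h/E$. The symbol of $E^{-\ell/2}K$
becomes $E^{-\ell/2}k_0(\sqrt Ez)+\OO(h)$. It is invariant, and
uniformly bounded in a class of polynomial growth (compare
\cite[lemma 4.2]{CV}). Cut it off outside $\{H\le3\}$ and apply
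theorem~\ref{theo:torus}. This proves the first part.

It also shows that $\|K\|\le C_0E^{\ell/2}/2$ on the eigenspaces of
energy at most $2E$, if $C_0$ is large. So the cluster is isolated
under the last hypothesis. This hypothesis forces $E^{\ell/2}\le C\h$,
and the error $\OO(E^\infty+\h^\infty)$ is then negligible.
\end{proof}

\begin{rema}
Suppose that $|\ps{\nu}{\alpha}|\ge c|\alpha|^{-\tau}$ whenever
$\alpha\in\ZM^n$ and $\ps{\nu}{\alpha}\ne0$. Then all clusters with
$E\le c'\h^{(1+\tau)/(\ell/2+\tau)}$ are isolated. The completely
resonant case is $\tau=0$, where one finds the range of \cite{CV}.
\end{rema}

\section{Spectral asymptotics of the clusters}\label{sec:clusters}

We now prove theorem~\ref{theo:main}, with the notation of
section~\ref{sec:semi}. We choose $N_0$ so large that $m_N>0$ and $h$
is small for $N\ge N_0$. Let $L$ be a large integer depending only on
$n$, and $M=2L+1$. We call the band \emph{narrow} if $\rho^L\le h$, and
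\emph{wide} otherwise. For a narrow band $\rho^M\le C\theta h^2$, so
\begin{equation}\label{eq:narrow}
V^*(Q-E)V=\hat H-1+\Op(\chi g)+\OO(\theta h^2).
\end{equation}

In points~2 and~3 we shall obtain rescaled errors $\OO(e)$, with
\[
e=h\delta(\rho/\delta)^{C_1}+\theta h^2
\]
and $C_1\ge4$ depending only on $n$. Choose $\eta'=\eta/C_1$, so that
the first term is $h\delta^{1-\eta}\sigma^\eta$. Then
$a_Ne=\OO(\Delta_N)$. Indeed, if $r=3$, \eqref{eq:edges} gives
$\delta\asymp\sigma\asymp\theta$, and $e\asymp h\delta$. If $r\ge4$,
then $a_N\theta h^2=\h^2$. Moreover, either $\sigma\le2\epsilon^{r-2}$,
which gives the first term of $\Delta_N$, or $\sigma\le2\h$ and
$a_Nh\sigma\le2\h^2$.

\subsection{The Bohr--Sommerfeld inequalities}

We prove the lower bound in point~1; the upper bound is symmetric. Take
$E=E^-$. By \eqref{eq:osc} and proposition~\ref{prop:classical}, after
adding to $g$ a multiple of $H$ of size $\OO(\rho^M)$, we have
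\[
\min_{H=1}g=0,\qquad\max_{H=1}g\asymp\delta .
\]
Let $j_N=m_0+\dots+m_{N-1}$. We must bound $\lambda_j(Q)$ from below
for $j>j_N$.

Suppose first that the band is wide. On $\{H=1\}$ we have
$g\ge c\delta\ge c\rho^2$ on a ball of radius $c\delta/\rho\ge c\rho$.
Hence
\[
\Vol\{G\le1\}\le\Vol\{H\le1\}-c\rho^{2n+1}.
\]
We use the Weyl law at a regular energy \cite{DS}, whose constant
depends only on finitely many seminorms of the symbol and on a lower
bound for its gradient. It says that $\Op(G)$ has
$(2\pi h)^{-n}(\Vol\{G\le1\}+\OO(h))$ eigenvalues below $1+h$, and that
$j_N=(2\pi h)^{-n}(\Vol\{H\le1\}+\OO(h))$. Since $h<\rho^L$, the first
number is smaller than $j_N$ if $L\ge2n+2$. By
proposition~\ref{prop:quantum} and \eqref{eq:congr}, we get
$\lambda_j(Q)\ge E^-$ for $j>j_N$.

Suppose now that the band is narrow. The Fefferman--Phong inequality
\cite{FP} states that $\Op(f)\ge-Ch^2$ for $f\ge0$ in a bounded subset
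of $C_b^\infty$. It gives $\Op(\chi g)\ge-C\rho h^2$. By
\eqref{eq:narrow} and \eqref{eq:congr},
$\lambda_j(Q)\ge E^--C\theta h^2$ for $j>j_N$. This argument is valid
for every $N\ge0$. It proves point~1 when $r\ge4$. When $r=3$ it gives
the error $\h^2/\sqrt{a_N}=\OO(\h^{3/2})$, and we improve it by the
following form of the uncertainty principle.

\begin{lemm}\label{lemm:cubic}
Let $r=3$ and $C_0>0$. If $N$ is large and $\epsilon$ is small, then
$\Op(\chi g)\ge C_0\epsilon h^2$ on $\Hi_N$.
\end{lemm}

\begin{proof}
Apply point~3 of lemma~\ref{lemm:action} once with our $\kappa$ and
once with the identity. This gives
$g=\epsilon(k_3-k^-)+\OO_0(\epsilon^2)$ on $\{H=1\}$. So the
non-negative function $f=\chi g/\epsilon$, which is bounded in
$C_0^\infty$, tends to $\chi(H^{-1/2}k_3-k^-H)$ as $\epsilon\to0$. Note
that $k^-<0$, because $k_3$ is odd and non-zero.

If the lemma fails, there is a sequence of unit vectors $\psi\in\Hi_N$,
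with $h,\epsilon\to0$, such that $\ps{\Op(f)\psi}{\psi}\le C_0h^2$.
Passing to a subsequence, they have a semiclassical measure $\mu$. It
is a probability measure carried by $Z=\{H=1,\ k_3=k^-\}$.

Let $u=\{|z|^2,f\}$. Since $f\ge0$, we have
$u^2\le C|\nabla f|^2\le Cf$. The Fefferman--Phong inequality then
gives $\|\Op(u)\psi\|\le C_2h$, so that
$\|e^{-it\Op(u)/h}\psi-\psi\|\le C_2|t|$. Let $\phi^t$ be the flow on
$\{H=1\}$ of the limit $u_0=H^{-1/2}\{|z|^2,k_3\}$. By Egorov's theorem,
\[
\mu\{z;\ \phi^t(z)\notin Z\}\le C_2^2t^2 .
\]
By Fubini's theorem, some trajectory lies in $Z$ for a set of times of
positive measure. By analyticity it lies in $Z$ for all times.

Now every invariant cubic monomial is of the form $z_iz_j\bar z_l$ or
its conjugate. Hence $\{|z|^2,\{|z|^2,k_3\}\}=-k_3$. Along our
trajectory we therefore have $\frac{d}{dt}|z|^2=k_3=k^-\ne0$. This is
impossible on the compact set $Z$.
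\end{proof}

On $\Hi_{N'}$ with $N'>N$, we have
$\hat H-1+\Op(\chi g)\ge h-C\epsilon h^2\ge C_0\epsilon h^2$ as well.
Taking $C_0$ larger than the constant in \eqref{eq:narrow}, we obtain
$\lambda_j(Q)\ge E^-$ for $j>j_N$. Point~1 is proved.

\subsection{Filling the bands}

Let $E\in[E^-,E^+]$. By \eqref{eq:osc} and
proposition~\ref{prop:classical}, $g$ takes a value $\OO(\rho^M)$ on
$\{H=1\}$, and its oscillation there is $\asymp\delta$.

If the band is narrow, theorem~\ref{theo:torus} shows that
$\Op(\chi g)$ has an eigenvalue $\OO(h\rho)$ on $\Hi_N$. Point~2 then
follows from \eqref{eq:narrow} and \eqref{eq:congr}.

If the band is wide, we use a trace formula along a trajectory which
does not return for a long time, in the spirit of \cite{DG}. Choose
$w\in\{G=1\}$ such that
\[
X_g(w)=\beta X_H(w)+v,\qquad v\perp X_H(w),\qquad
c\delta\le|v|\le C\rho .
\]
Moving $w$ by a small multiple of $\delta/\rho$, we may also assume
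that all $|w_j|\ge c\delta/\rho$. Let $T=c_1\delta/\rho^2$ with $c_1$
small; note that $T\ge cc_1/\sigma$ is large. For $|t|\le T$ and
$g'=g-\beta H$, we have $\phi^t_{g'}(w)=w+tv+\OO(\rho t^2|v|)$.

This point is at distance at least $c|t||v|$ from every $R_\tau w$,
$|\tau|\le\pi$. For $|\tau|$ less than a small constant, this follows
from $v\perp X_H(w)$. For the other $\tau$, coprimality gives
$|R_\tau w-w|\ge c\delta/\rho\ge4T|v|$.

The map $R_{-t}\circ\phi_G^t$ is generated by the Hamiltonian
$(G-H)\circ R_t=\OO(\rho)$. So, for $|t|\le T$, $\phi_G^t$ is bounded
in $C^\infty$ and
$\phi_G^t(w)=R_{(1+\beta)t}\phi_{g'}^t(w)+\OO(\rho^{M-1})$. For any
fixed $t_1>0$ we conclude that
\[
|\phi_G^t(w)-w|\ge c\rho^2\qquad\text{for }t_1\le|t|\le T .
\]

Let $a$ be a real bump function of radius $\rho^3$ at $w$, $A=\Op(a)$
and $U_t=e^{-it(\Op(G)-1)/h}$. Below, the exponent $m$ depends only on
$n$. Egorov's theorem is exact for $H$, so Duhamel's formula gives
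\[
U_t^*AU_t=\Op(a\circ\phi_G^t)+\OO(h^2\rho^{-m}),\qquad|t|\le T .
\]
For $t_1\le|t|\le T$, the supports of $a$ and $a\circ\phi^t_G$ are
disjoint. Hence $\Tr(AU_tA)=\OO(h^{2-n}\rho^{-m})$ for these times.

For small times we use the usual trace formula \cite{DS}. If $t_1$ is
small and $\zeta_1$ is bounded in $C_0^\infty(-2t_1,2t_1)$, it reads
\[
\int\zeta_1(t)\Tr(AU_tA)\,dt=(2\pi h)^{1-n}
\Bigl(\zeta_1(0)\int_{G=1}a^2\frac{dS}{|\nabla G|}
+\OO(h\rho^{-m})\Bigr).
\]
The integral over $\{G=1\}$ is at least $c\rho^{6n-3}$.

Let $\zeta_0\in C_0^\infty(-\frac12,\frac12)$ be real, even and
non-zero. Put $\zeta=(C_3^2+\partial_t^2)(\zeta_0*\zeta_0)$, with $C_3$
so large that $\zeta(0)>0$. Then $\hat\zeta(s)\le0$ for $|s|\ge C_3$.
Let $(\lambda_j,\psi_j)$ be the eigenvalues and eigenfunctions of
$\Op(G)$. If $L$ is large, the inequality $h<\rho^L$ and the two
estimates above give
\[
T\sum_j\hat\zeta\Bigl(\frac{T(\lambda_j-1)}h\Bigr)\|A\psi_j\|^2
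=\int\zeta(t/T)\Tr(AU_tA)\,dt>0 .
\]
So $|\lambda_j-1|\le C_3h/T=\OO(h\rho^2/\delta)$ for some $j$. With
proposition~\ref{prop:quantum} and \eqref{eq:congr}, this proves
point~2.

\subsection{Edges and density}

Assume that the $N$-th band does not overlap its neighbours. If
$\delta=0$, point~3 follows from point~1, so let $\delta>0$. Since $q$
and $\A$ increase along rays, the hypothesis means that
\begin{equation}\label{eq:nooverlap}
|\A-1|\le h\quad\text{on }q^{-1}([E^-,E^+]).
\end{equation}
By \eqref{eq:osc}, $\delta\le Ch$, and so
$h\rho+\rho^2+\theta h^2=\OO(e)$.

Take $E=E^-$. Let $\beta$ be the average of $b^2$ under $R_t$, and
$\gamma=\chi g/\beta$. For $s=\OO(\rho)$, the hypersurface
$\{q\circ\kappa=E^-+s\}$ is $\{G-sb^2=1\}$. So point~3 of
lemma~\ref{lemm:action} gives, in any layer $|H-1|\le C\rho$,
\begin{equation}\label{eq:layer}
\A\circ\kappa=1+\beta(s-\gamma)+\OO_0(\rho^2),\qquad
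s=q\circ\kappa-E^-=(G-1)/b^2 .
\end{equation}
Here $\beta$ and $\gamma$ may be evaluated at the radial projection on
$Y=\{H=1\}$. In particular $s=\gamma+\OO_0(\rho^2)$ on
$\kappa^{-1}(S)$. So the ends of $\gamma(Y)$ are $0$ and $\delta$, up
to $\OO(\rho^2)$.

Let $\gamma_1\le\dots\le\gamma_{m_N}$ be the eigenvalues of
$\Op(\gamma)$ on $\Hi_N$. By theorem~\ref{theo:torus},
$\gamma_1=\OO(e)$ and $\gamma_{m_N}=\delta+\OO(e)$. We claim that
\begin{equation}\label{eq:match}
\lambda_{j_N+i}(Q)=E^-+\gamma_i+\OO(e),\qquad1\le i\le m_N .
\end{equation}

To see this, fix $s=\gamma_i$, and solve $\{H,u\}=b^2-\beta$ with $u$
real and bounded in $\Gamma^0$. By proposition~\ref{prop:quantum},
conjugation by $e^{is\Op(u)/h}$ transforms $V^*(Q-E^--s)V$ into
\[
X+\OO(\rho^2+\theta h^2),\qquad X=\hat H-1+\Op(\beta(\gamma-s)).
\]
The operator $X$ preserves each $\Hi_{N'}$. On $\Hi_N$ it equals
\[
\Op(\beta^{1/2})(\Op(\gamma)-s)\Op(\beta^{1/2})+\OO(h\rho),
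\]
so its $i$-th eigenvalue there is $\OO(h\rho)$. By \eqref{eq:nooverlap}
and \eqref{eq:layer}, $|\beta(\gamma-s)|\le h+\OO(e)$ on $Y$. If
$|N'-N|h\le1/2$, theorem~\ref{theo:torus} therefore bounds
$\Op(\beta(\gamma-s))$ on $\Hi_{N'}$ by $h+\OO(e)+C\rho h|N'-N|$. For
the other $N'$ we use the bound $\OO(\rho)$. Thus $X\ge-Ce$ on
$\Hi_{N'}$ for $N'>N$, and $X\le Ce$ for $N'<N$. It follows that
$\lambda_{j_N+i}(X)=\OO(e)$, and \eqref{eq:congr} gives
\eqref{eq:match}. This proves the statement on the edges.

Now apply the second point of theorem~\ref{theo:torus} to
$\gamma/\delta$, whose seminorms are $\OO(\rho/\delta)$. With
\eqref{eq:match} we obtain
\[
\frac1{m_N}\sum_i\varphi\Bigl(\frac{\lambda_{j_N+i}(Q)-E^-}{\delta}\Bigr)
=\int_Y\varphi(\gamma/\delta)\,d\mu_Y+\OO(e/\delta).
\]
It remains to identify the integral. Take a difference quotient of step
$\rho$ in \eqref{eq:layer}, along a ray. Since $\A\circ\kappa$ has
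bounded second derivatives, this gives
$\partial_H(\A\circ\kappa)=\beta/b^2+\OO_0(\rho)$ in the layer. So the
normalised Liouville measure of $\kappa^{-1}(S)$ projects radially to
$(b^2/\beta+\OO_0(\rho))\mu_Y$. The function $b^2/\beta$ has average
$1$ on each circle, and $\gamma$ is invariant. Hence
\[
\int_S\varphi\Bigl(\frac{q-E^-}{\delta}\Bigr)d\mu_N
=\int_Y\varphi(\gamma/\delta)\,d\mu_Y+\OO(\rho+\rho^2/\delta).
\]
The last error is $\OO(e/\delta)$, and theorem~\ref{theo:main} is
proved.\qed

\subsection{Spectral gaps and examples}

\begin{coro}\label{coro:gaps}
Let $N\ge N_0$ and $a_{N+1}\le a_*$. Two consecutive eigenvalues of the
$N$-th group differ by $\OO(\Delta_N)$, and
\[
\lambda_{N+1,1}-\lambda_{N,m_N}
=(E_{N+1}^--E_N^+)_++\OO(\Delta_N+\Delta_{N+1}).
\]
If $\Omega>0$, then \eqref{eq:threshold} holds.
\end{coro}

\begin{proof}
By point~2 of theorem~\ref{theo:main}, an interval free of spectrum
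meets the $N$-th band in a length $\OO(\Delta_N)$. With point~1 this
gives the first claim. By point~1 again, the gap between the groups $N$
and $N+1$ lies in $[E_N^--C\h^2,E_{N+1}^++C\h^2]$, and its length is at
least $E_{N+1}^--E_N^+-2C\h^2$. Removing the two bands from this
interval leaves a length at most $(E_{N+1}^--E_N^+)_++2C\h^2$, and the
formula follows. Finally, \eqref{eq:edges} gives
\[
E_{N+1}^--E_N^+=\h-\Omega a_N^{r/2}
+\OO\bigl(\sqrt{a_N}\,(\h+a_N^{r/2})\bigr).
\]
If $\Omega a_N^{r/2}\le2\h$, the error is $\OO(\h\sqrt{a_N})$.
Otherwise both $E_{N+1}^--E_N^+$ and $\h-\Omega a_N^{r/2}$ are
negative. Since $\Delta_N=\OO(\h\sqrt{a_N})$, we get
\eqref{eq:threshold}.
\end{proof}

\begin{rema}\label{rema:sharp}
The operator $\hat H+\h^2$ shows that the error in point~1 is optimal.
For points~2 and~3, let $n\ge2$, $\nu=\mathbf 1$, and
$P=\hat H(1-\hat I_n)^{-1}$ at low energies. Then $r=4$, $E_N^-=a_N$,
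$E_N^+=a_N/(1-a_N)$ and $\Delta_N\asymp\h a_N$. For separated bands,
$\lambda_{N,1}-E_N^-\sim\h a_N/2$. Next fix $E=1/m$, with $m$ a large
integer. The spectrum of
\[
(1-\hat I_n)(P-E)=\hat H+E\hat I_n-E
\]
lies in an arithmetic progression of step $\h E$. So $P$ has a gap of
length at least $\h E$ at the energy $E$, although the bands cover a
neighbourhood of $E$ when $\h$ is small. The order $\Delta_N$ is thus
reached in both regimes.
\end{rema}

\begin{rema}\label{rema:flat}
Let $\nu=(1,1)$ and $p=H+e^{-1/H}x_1^2$. The Birkhoff normal form is
$H$ to all orders. Point~3 of lemma~\ref{lemm:action}, applied on a
thin shell, gives $w_N\sim a_Ne^{-1/a_N}$ and
$E_{N+1}^--E_N^+=\h-(1+o(1))w_N$ as $a_N\to0$ with $\h\ll a_N^2$. So
the clusters stay separated, with multiplicities $m_N$, up to an energy
equivalent to $1/|\log\h|$, and they merge there.
\end{rema}

\end{document}
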